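\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cnj}{Conjecture}
\newtheorem{prp}{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\oq}{\overline{\mathbb Q}}
\newcommand{\oqp}{\overline{\mathbb Q_p}}
\newcommand{\op}{\operatorname{ord}_p}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\hf}{\tfrac12}

\title{On the reciprocity law for the period-ring-valued gamma function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashio conjectured a reciprocity law for a period-ring-valued gamma function which refines both Stark units and Gross-Stark units.
Over the rational number field and for odd $p$, he deduced it from Coleman's formula for the Frobenius matrices of Fermat curves.
We give a direct proof of this theorem, using neither Coleman's formula nor the reduction of any curve.
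The Frobenius action is read off from the binomial series of $(1-u^2)^{z-1}$, whether or not $p$ divides the denominator of $z$.
We also shorten the passage from the conjecture to the reciprocity law on Stark units.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime, and fix embeddings of $\oq$ into $\C$ and $\oqp$.
We write $\equiv$ for equality up to a root of unity.
Let $B:=B_\cris\oqp\subset B_\dR$, and let $W_p\subset\mathrm{Gal}(\oqp/\Q_p)$ be the Weil group.
An element $\tau\in W_p$ with $\deg\tau\geq0$ gives an injective endomorphism
\[
\Phi_\tau:=\Phi_\cris^{\deg\tau}\otimes\tau \quad\text{of}\quad B=B_\cris\otimes_{\Q_p^{\mathrm{ur}}}\oqp .
\]
When $\deg\tau<0$, $\Phi_\tau$ denotes the inverse of $\Phi_{\tau^{-1}}$, defined on its image.

Let $m\geq2$, and let $c$ be an element of the narrow ray class group $C_{(m)}=(\Z/m\Z)^\times$.
Attached to $c$ are the partial zeta function $\zeta(s,c)$, Yoshida's invariant $X(c)$, a CM-period $\mathrm P(c)$, and their $p$-adic analogues $X_p(c)$, $\mathrm P_p(c)$ (see \S2, \S3).
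Kashio \cite{Ka3} puts
\[
\Gamma(c):=\frac{\exp(X(c))}{\mathrm P(c)}\,\mathrm P_p(c)\times
\begin{cases}
1&(p\nmid m),\\
\exp_p(X_p(c))^{-1}&(p\mid m).
\end{cases}
\]
He makes this definition, and a conjecture on it, over any totally real field $F$.
For $F=\Q$ the conjecture reads as follows.

\begin{cnj}[{\cite[Conjecture 4]{Ka3}}]\label{cnj}
Let $c\in C_{(m)}$ and $\tau\in W_p$.
\begin{enumerate}
\item[\rm(i)] If $p\nmid m$ and $\deg\tau=1$, then
\[
\Phi_\tau(\Gamma(c))\equiv\frac{p^{\zeta(0,c)}}{\prod_{\tilde c}\exp_p(X_p(\tilde c))}\,\Gamma([p]c),
\]
where $\tilde c$ runs over the classes in $C_{(pm)}$ lying above $[p]c$.
\item[\rm(ii)] If $p\mid m$, then $\Phi_\tau(\Gamma(c))\equiv\Gamma(c_\tau c)$, where $c_\tau$ is the class whose Artin symbol is $\tau|_{\Q(\zeta_m)}$.
\end{enumerate}
\end{cnj}

The main unconditional result of \cite{Ka3} is its Theorem 3, which asserts that Conjecture \ref{cnj} is true.
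(Theorems 1 and 2 there draw consequences from the general conjecture, and Theorem 4 is reduced to Theorem 3.)
The known proof has three layers.
Coleman \cite[Theorems 1.7, 3.13]{Co2} computed the Frobenius matrices of Fermat curves, relying for $p\mid m$ on their stable reduction (cf.\ \cite{CM}).
His auxiliary functions were converted into a $p$-adic beta function in \cite[\S4, \S5]{Ka1}.
The result was then transferred to $\Gamma(c)$ in \cite[\S6]{Ka3}.
A second approach \cite{Ka4} starts from a continuity assumption and recovers (i) up to two undetermined constants.

In this paper we prove the following.
\begin{itemize}
\item Conjecture \ref{cnj} holds true (Theorem \ref{main}).
The first two layers above are replaced by one limit of binomial coefficients (Proposition \ref{beta}).
\item Over any totally real field, granting the algebraicity needed to define $\Gamma(c)$, part (ii) of the conjecture alone implies the reciprocity law on Stark units up to a root of unity (Theorem \ref{stark}).
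In \cite[Theorem 1]{Ka3} both parts are used.
\end{itemize}
The substantial results quoted for Theorem \ref{main} are those on which the definition of $\Phi_\tau(\Gamma(c))$ already rests:
the comparison isomorphisms, potentially good reduction of CM abelian varieties, and the monomial relations among CM-periods.

Several ideas come from earlier work.
Computing Frobenius as a limit of ratios of expansion coefficients is the method of Katz \cite{Kat}, after Dwork and Honda.
He applied it to Fermat curves with good reduction; see also \cite{Co1}, \cite{Ka4}.
The radius of our disc for $p\mid m$ is suggested by the Artin-Schreier component found in \cite{CM}.
Recovering gamma values from beta values by repeated doubling appears in \cite[\S2]{Ka1} and \cite[\S6]{Ka3}.
Our observation is that Katz's method needs good reduction only of the Jacobian, and that on a suitable disc in the curve $y^m=1-u^2$ it gives explicit coefficients for every $m$.

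The paper is organized as follows.
In \S2 we recall the $p$-adic gamma function and the invariants $X(c),X_p(c)$.
In \S3 we express $\Gamma(c)$ through periods of the curve $y^m=1-u^2$.
In \S4 we compute the Frobenius action on this curve, and in \S5 we prove Conjecture \ref{cnj}.
The last section, which is not needed for Theorem \ref{main}, concerns Stark units.

\section{Yoshida's class invariants over $\Q$}

\subsection{The $p$-adic gamma function}

Let $\log_p$ be Iwasawa's logarithm.
Fix a homomorphism $\exp_p$ from $\C_p$ to the units of $\mathcal O_{\C_p}$ which extends the exponential series.
Then $x\equiv p^{\op x}\exp_p(\log_px)$ for $x\in\C_p^\times$.
Diamond \cite{Di} showed that
\[
L(x):=\lim_{k\to\infty}p^{-k}\sum_{n=0}^{p^k-1}(x+n)(\log_p(x+n)-1)\qquad(x\in\Q_p-\Z_p)
\]
is a continuous $\Q_p$-valued function satisfying
\begin{equation}\label{diamond}
L(x+1)=L(x)+\log_px,\qquad L(\tfrac x2)+L(\tfrac{x+1}2)=L(x)+(\hf-x)\log_p2 .
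\end{equation}
For $x\in\Z_p$, exactly one of the numbers $(x+j)/p$ with $0\leq j<p$ lies in $\Z_p$.
Call it $x^\circ$, let $T(x)$ be the set of the others, and put $L(x):=\sum_{w\in T(x)}L(w)$.
(This is $\log_p$ of Morita's gamma function.)
Summing an arithmetic progression gives
\begin{equation}\label{T}
\sum_{w\in T(x)}(\hf-w)=x^\circ-x .
\end{equation}
For $x\notin\Z_p$ we put $x^\circ:=\hf$. Finally let $\Gamma_p:=\exp_p\circ L$.

The function $L$ is continuous on $\Q_p$, and (\ref{diamond}) gives
\begin{align}
&L(x+1)-L(x)=\begin{cases}\log_px&(x\notin p\Z_p),\\0&(x\in p\Z_p),\end{cases}\label{shift}\\
&L(\tfrac x2)+L(\tfrac{x+1}2)=L(x)+(x^\circ-x)\log_p2 .\label{dup}
\end{align}
For (\ref{dup}) with $x\in\Z_p$, note that $T(\frac x2)\cup T(\frac{x+1}2)$ consists of the numbers $\frac w2,\frac{w+1}2$ with $w\in T(x)$, and use (\ref{T}).
Taking $x=1$, we obtain $\Gamma_p(\hf)=1$.

\subsection{The invariants $X(c),X_p(c)$}

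For $z=r/m\in(0,1)$ in lowest terms, let $c_z\in C_{(m)}$ be the class of $r$.
Then $\zeta(0,c_z)=\hf-z$, and the definitions in \cite[\S2]{Ka3} specialize to
\begin{equation}\label{X}
\exp(X(c_z))=m^{z-\frac12}\frac{\Gamma(z)}{\sqrt{2\pi}},\qquad
X_p(c_z)=L(z)+(z-\hf)\log_pm\quad(p\mid m).
\end{equation}
The auxiliary choices made there have no effect when $F=\Q$.

\subsection{A uniqueness principle}

For a function $\epsilon$ with values in a multiplicative abelian group, we write
\[
\partial\epsilon(x):=\epsilon(\tfrac x2)\,\epsilon(\tfrac{x+1}2)\,\epsilon(x)^{-1}.
\]
For example $\partial\Gamma_p(x)\equiv2^{x^\circ-x}$ for $x\in\Q$, and $\partial$ kills every function of the form $a^{x-\frac12}$.

\begin{prp}\label{uniq}
Let $\epsilon$ be a map from $\Q\cap(0,1)$ to a torsion-free abelian group.
Assume that $\epsilon(\hf)=1$, that $\partial\epsilon=1$, and that $\epsilon(z)=\epsilon(z+\hf)$ for $z<\hf$.
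Then $\epsilon=1$.
\end{prp}

\begin{proof}
Regard $\epsilon$ as a function on $\Q/\Z$ with $\epsilon(0):=1$.
The assumptions give $\epsilon(2z)=\epsilon(z)^2$ for every $z$.
Since $2^iz=2^jz$ in $\Q/\Z$ for some $i<j$, the element $\epsilon(z)$ is torsion.
\end{proof}

\section{CM-periods}

\subsection{The period symbol}

Let $A$ be a CM abelian variety over $\oq$, $\gamma\in H_1(A(\C),\Q)$ and $\omega\in H^1_\dR(A)$.
The comparison isomorphisms give $\int_\gamma\omega\in\C$ and $\int_{\gamma,p}\omega\in B$.
The $p$-adic counterpart $(2\pi i)_p\in B_\cris$ of $2\pi i$ satisfies $\Phi_\cris((2\pi i)_p)=p(2\pi i)_p$.
To allow rational powers and ignore roots of unity, we work in
\[
\mathcal B:=\mathrm{Frac}(B)^\times\otimes\Q,\qquad
\mathcal P:=\bigl((\C^\times\times\mathrm{Frac}(B)^\times)/\oq^\times\bigr)\otimes\Q ,
\]
where $\oq^\times$ is embedded diagonally.
Elements of $\mathcal P$ are written $[x:y]$.
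The maps $y\mapsto[1:y]$ and $[x:y]\mapsto x$ form an exact sequence of $\Q$-vector spaces
\begin{equation}\label{exact}
1\to\mathcal B\to\mathcal P\to\C^\times/\oq^\times\to1 .
\end{equation}

Let $K=\Q(\zeta_m)$ with $\zeta_m=\exp(2\pi i/m)$, $m\geq3$.
We identify $b\in(\Z/m\Z)^\times$ with the embedding $\sigma_b\colon\zeta_m\mapsto\zeta_m^b$.
For a CM-type $\Xi$ with indicator function $1_\Xi$, take $A_\Xi$ of type $(K,\Xi)$, a class $\omega\neq0$ on which $K$ acts through $\sigma_1$, and $\gamma\neq0$. Put
\[
\Omega(1_\Xi):=\Bigl[\int_\gamma\omega:\int_{\gamma,p}\omega\Bigr]\in\mathcal P .
\]
This is independent of the choices, since $A_\Xi$ is unique up to isogeny, $\gamma$ up to $K^\times$, and $\omega$ up to $\oq^\times$.

The map $\Omega$ extends linearly to all $h\colon(\Z/m\Z)^\times\to\Q$ with $h(b)+h(-b)$ constant.
Indeed, a relation $\sum1_{\Xi_i}=\sum1_{\Xi_i'}$ gives a $K$-linear isomorphism of Hodge structures $\bigotimes_KH^1(A_{\Xi_i})\cong\bigotimes_KH^1(A_{\Xi_i'})$.
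By the theorems of Deligne \cite{De} and Blasius \cite{Bl}, the complex and $p$-adic comparison isomorphisms carry a Hodge class on an abelian variety over $\oq$ to one and the same $\oq$-rational de Rham class.
Hence $\prod\Omega(1_{\Xi_i})=\prod\Omega(1_{\Xi_i'})$.

A polarization shows that $\Omega(1)=[2\pi i:(2\pi i)_p]$.
Moreover $\Omega(h)$ is unchanged when $h$ is pulled back to a multiple of $m$, since this replaces $A_\Xi$ by a power of itself.

In terms of Shimura's symbol $p_K$ and its $p$-adic analogue, $\Omega(h)$ is by definition
$[2\pi i:(2\pi i)_p]^{h(1)}[p_K:p_{K,p}](\sigma_1,\sum_bh(b)\sigma_b)$.
With $\langle\ \rangle$ denoting the fractional part, the periods in $\Gamma(c_{r/m})$ are defined by
\[
\mathrm P_*(c_{r/m}):=(2\pi i)_*^{\frac12-\frac rm}\,p_{K,*}\Bigl(\sigma_r,\sum_b(\hf-\langle\tfrac bm\rangle)\sigma_b\Bigr)\qquad(*=\emptyset,p),
\]
and $\mathrm P_*(c_{1/2}):=1$.
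Twisting the action of $K$ by $\sigma_r^{-1}$, we may rewrite this as
\begin{equation}\label{P}
[\mathrm P(c_z):\mathrm P_p(c_z)]=\Omega(h_z),\qquad h_z(b):=\hf-\langle bz\rangle .
\end{equation}

\subsection{A hyperelliptic curve}

For $m\geq3$, let $C$ be the smooth projective model of $y^m=1-u^2$, $J$ its Jacobian, and $g$ the automorphism $(u,y)\mapsto(u,\zeta_my)$.
The usual basis of $H^1_\dR(C)=H^1_\dR(J)$ consists of the forms of the second kind
\[
\omega_x:=y^{m(x-1)}du=-\frac m2\,y^{mx-1}\frac{dy}u\qquad(x\in\tfrac1m\Z,\ 0<x<1,\ x\neq\hf).
\]
They are regular on the affine curve, and $\omega_x$ is holomorphic exactly when $x<\hf$.
We have $g^*\omega_x=\exp(2\pi ix)\omega_x$.
These eigenvalues are distinct, so $J$ has CM. It therefore has potentially good reduction \cite{ST}.

Let $\gamma_0$ be the real path $-1\leq u\leq1$, $y\geq0$.
Its end points are fixed by $g$, so $\gamma:=\gamma_0-\frac1m\sum_{j=0}^{m-1}g^j\gamma_0$ is a cycle.
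For all $x$ as above,
\begin{equation}\label{euler}
\int_\gamma\omega_x=\int_{-1}^1(1-u^2)^{x-1}du=\sqrt\pi\,\frac{\Gamma(x)}{\Gamma(x+\frac12)} .
\end{equation}

\begin{prp}\label{G}
For each positive $x\in\Q-\Z$ there is a unique $G(x)\in\mathcal B$ such that $\Omega(h_x)=[\Gamma(x)/\sqrt{2\pi}:G(x)]$.
We have
\begin{equation}\label{Gfe}
G(\hf)\equiv2^{-\frac12},\qquad G(x+1)\equiv xG(x),\qquad\partial G(x)\equiv2^{\frac12-x}.
\end{equation}
If $z\in(0,1)$ has denominator $m\geq3$, then
\begin{equation}\label{pper}
\int_{\gamma,p}\omega_z\equiv\Bigl(\frac{(2\pi i)_p}2\Bigr)^{\frac12}\frac{G(z)}{G(z+\frac12)} .
\end{equation}
\end{prp}

\begin{proof}
Consider the isogeny factor of $J$ on which the eigenvalues of $g$ have exact order $m$.
Let $K$ act on it by $\exp(2\pi iz)\mapsto g$.
Then $K$ acts on $\omega_{\langle bz\rangle}$ through $\sigma_b$, so the CM-type is $\{b\mid\langle bz\rangle<\hf\}$.
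Its indicator function, pulled back to $(\Z/2m\Z)^\times$, is $\hf+h_z-h_{z+\frac12}$.
Hence (\ref{euler}) gives
\begin{equation}\label{pair}
\Bigl[\sqrt\pi\,\frac{\Gamma(z)}{\Gamma(z+\frac12)}:\int_{\gamma,p}\omega_z\Bigr]
=\Bigl[\pi:\frac{(2\pi i)_p}2\Bigr]^{\frac12}\frac{\Omega(h_z)}{\Omega(h_{z+\frac12})} .
\end{equation}

Let $\epsilon(x)\in\C^\times/\oq^\times$ be the first component of $\Omega(h_x)$ divided by $\Gamma(x)/\sqrt{2\pi}$.
It depends only on $x$ modulo $\Z$.
We have $\epsilon(\hf)=1$ since $h_{1/2}=0$, and $\epsilon(z)=\epsilon(z+\hf)$ by (\ref{pair}).
The identity $h_{x/2}+h_{(x+1)/2}=h_x$ and Legendre's formula $\partial(\Gamma/\sqrt{2\pi})(x)=2^{\frac12-x}$ give $\partial\epsilon=1$.
So $\epsilon=1$ by Proposition \ref{uniq}, and (\ref{exact}) gives the existence and uniqueness of $G(x)$.
Now (\ref{Gfe}) follows from the corresponding formulas for $\Gamma/\sqrt{2\pi}$, and (\ref{pper}) from (\ref{pair}).
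\end{proof}

In particular $\exp(X(c))/\mathrm P(c)$ is algebraic, so that $\Gamma(c)\in\mathcal B$ is defined. Put
\[
e(x):=\max(0,-\op x),\qquad\widetilde G(x):=p^{e(x)(x-\frac12)}\frac{G(x)}{\Gamma_p(x)} .
\]
By (\ref{X}) and (\ref{P}), for $z\in(0,1)$ with denominator $m$ we have
\begin{equation}\label{Gc}
\Gamma(c_z)\equiv\begin{cases}m^{z-\frac12}G(z)&(p\nmid m),\\ \widetilde G(z)&(p\mid m).\end{cases}
\end{equation}

\section{The absolute Frobenius action}

We fix $\tau\in W_p$ with $\deg\tau=1$.
For $z\in\Q\cap(0,1)$, define $z'\in(0,1)$ by $\tau(\exp(2\pi iz))=\exp(2\pi iz')$.
If $z\in\Z_p$, then $z'=\langle pz\rangle$ and $(z')^\circ=z$.

\subsection{Expansions on a disc}

Let $E/\Q_p$ be a finite Galois extension with ring of integers $V$ and residue field $\mathbb F$, and let $W\subset V$ be the Witt ring of $\mathbb F$.
Let $\mathcal A$ be an abelian scheme over $V$ with generic fibre $A$, and put $\mathcal A_1:=\mathcal A\otimes V/p$, $\mathcal A_0:=\mathcal A\otimes\mathbb F$.
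The space $D:=H^1_\cris(\mathcal A_0/W)[1/p]$ carries a bijective Frobenius $\varphi$.

Fix $N$ with $p^N\geq[E:\Q_p]$.
For every $V/p$-scheme $Y$, the $N$th iterate of the absolute Frobenius factors through a morphism $f\colon Y\to Y\otimes\mathbb F$, which is functorial in $Y$.
We recall two standard facts.
\begin{itemize}
\item (Berthelot-Ogus \cite[\S2]{BO}.) The map
\[
\iota:=f^*\circ\varphi^{-N}\colon D\to H^1_\cris(\mathcal A_1/V)[1/p]=H^1_\dR(A/E)
\]
induces an isomorphism $D\otimes_{W[1/p]}E\cong H^1_\dR(A/E)$, functorial in $\mathcal A$.
\item (The crystalline comparison theorem \cite{Fa}, \cite{Ts}.)
For $\xi\in D$, a period $\int_{\gamma,p}\iota(\xi)$ lies in $B_\cris$, and $\Phi_\cris$ sends it to $\int_{\gamma,p}\iota(\varphi\xi)$.
\end{itemize}
Thus $\Phi_\tau:=\varphi\otimes\tau$ is a $\tau$-semilinear operator on $H^1_\dR(A/E)$.
It commutes with the endomorphisms of $A$, and
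\begin{equation}\label{equiv}
\Phi_\tau\Bigl(\int_{\gamma,p}\omega\Bigr)=\int_{\gamma,p}\Phi_\tau(\omega).
\end{equation}

Let $\Lambda:=V[[t]][1/p]$ be the ring of bounded power series over $E$.
Define $\psi(\sum a_nt^n):=\sum\tau(a_n)t^{pn}$, and let $\psi$ act on $\Lambda\,dt$ with $\psi(dt):=d(t^p)$.

\begin{prp}\label{disc}
For any point $Q\in A(\Lambda)$, the pull-back $Q^*\colon H^1_\dR(A/E)\to\Lambda\,dt/d\Lambda$ satisfies $Q^*\circ\Phi_\tau=\psi\circ Q^*$.
\end{prp}

\begin{proof}
A rational map from a regular scheme to an abelian scheme over the same base is defined everywhere \cite[\S8.4, Corollary 6]{BLR}.
So $Q$ extends to a point of $\mathcal A(V[[t]])$.
Let $Q_1\in\mathcal A_1((V/p)[[t]])$ and $Q_0\in\mathcal A_0(\mathbb F[[t]])$ be its reductions.

For $R=W$ or $V$, the ring $(R/p)[[t]]$ has the $p$-basis $t$ over $R/p$.
Its first crystalline cohomology over $R$ is therefore $R[[t]]dt/dR[[t]]$, and morphisms may be computed with any lifting (cf.\ \cite[\S1]{BM}).
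The Frobenius of $\mathbb F[[t]]$ is lifted by $\psi\colon W[[t]]\to W[[t]]$, so
\[
Q_0^*\varphi=\psi Q_0^* .
\]
Likewise, the morphism $f$ for $\mathrm{Spec}\,(V/p)[[t]]$ is lifted by $\psi^N\colon W[[t]]\to V[[t]]$.
Since $f\circ Q_1=Q_0\circ f$, we get $Q^*f^*=\psi^NQ_0^*=Q_0^*\varphi^N$ as maps $D\to\Lambda\,dt/d\Lambda$.
That is, $Q^*\iota=Q_0^*$.
Hence the assertion holds on $\iota(D)$, and it extends to $H^1_\dR(A/E)$ by semilinearity.
\end{proof}

\subsection{A limit of binomial coefficients}

Let $z\in(0,\hf)$ have denominator $m$, and put $e:=e(z)=\op m$.
Put $\lambda:=1$ if $e=0$.
Otherwise let $\lambda$ be a rational power of $p$ with $\op(\lambda^2)=e+\frac1{p-1}$.
Choose $E$ so that it contains $\zeta_m$ and $\lambda$, and so that $J$ has good reduction over $E$.
Since $\Phi_\tau$ is $\tau$-semilinear and commutes with $g^*$, there is $\beta\in E^\times$ with
\[
\Phi_\tau(\omega_z)=\beta\,\omega_{z'} .
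\]

\begin{prp}\label{beta}
We have
\[
\beta\equiv\frac{\Gamma_p(z'+\frac12)}{\Gamma_p(z')}\times
\begin{cases}
p&(e=0),\\
p^{\frac12}\,\Gamma_p(z)/\Gamma_p(z+\hf)&(e>0).
\end{cases}
\]
\end{prp}

\begin{proof}
If $e>0$ and $\op x=-e$, then
\begin{equation}\label{ord}
\op\Bigl(\binom xn\lambda^{2n}\Bigr)=\frac n{p-1}-\op(n!)\geq0 .
\end{equation}
If $x\in\Z_p$, then $\binom xn\in\Z_p$.
So in both cases
\[
u=\lambda t,\qquad y=(1-\lambda^2t^2)^{1/m}
\]
is a $\Lambda$-valued point of the affine curve.
Let $Q$ be its image in $J(\Lambda)$ under an Abel-Jacobi map.
Then $Q^*\omega_x$ is represented by $\lambda(1-\lambda^2t^2)^{x-1}dt$, in which the coefficient of $t^{p^k}dt/t$ is
\[
b_k(x):=(-1)^{n_k}\binom{x-1}{n_k}\lambda^{p^k}\neq0,\qquad n_k:=\frac{p^k-1}2 .
\]
Proposition \ref{disc} says that $\beta Q^*\omega_{z'}-\psi Q^*\omega_z$ is the differential of a bounded series.
Comparing the coefficients of $t^{p^{k+1}}dt/t$, we find that $p^{-k}(\beta b_{k+1}(z')-p\tau(b_k(z)))$ is bounded. Therefore
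\begin{equation}\label{lim}
\beta=\lim_{k\to\infty}\frac{p\,\tau(b_k(z))}{b_{k+1}(z')}\qquad\text{provided that}\quad\op b_k(z)-k\to-\infty .
\end{equation}
It remains to check this condition and to compute $\op\beta$ and $\log_p\beta$.

Note that $n_k\to-\hf$ in $\Z_p$ and $n_{k+1}=pn_k+\frac{p-1}2$. Thus
\[
n_{k+1}!=p^{n_k}\,n_k!\,U_k ,
\]
where $U_k$ is the product of the integers in $[1,n_{k+1}]$ prime to $p$.
These integers and their negatives represent $(\Z/p^{k+1}\Z)^\times$, so $U_k^2$ is $\pm1$ modulo $p^{k+1}$.
It follows that
\begin{equation}\label{fact}
\op(n_k!)=\frac{n_k}{p-1}-\frac k2,\qquad\log_p\frac{n_{k+1}!}{n_k!}=\log_pU_k\to0 .
\end{equation}

\medskip\noindent
\emph{The case $e>0$.}
Let $x=z$ or $z'$. By (\ref{ord}) and (\ref{fact}), $\op b_k(x)=\op\lambda+\frac k2$.
So (\ref{lim}) applies, and $\op\beta=\hf$.
By (\ref{shift}),
\[
\log_pb_k(x)=L(x)-L(x-n_k)-\log_p(n_k!)\in\Q_p .
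\]
Hence $\log_p\beta=L(z)-L(z+\hf)-L(z')+L(z'+\hf)$, as required.

\medskip\noindent
\emph{The case $e=0$.}
Write $z'=pz-a$. Since $z<\hf$, we have $0\leq a\leq\frac{p-1}2$.
So the factors divisible by $p$ in $\prod_{j=1}^{n_{k+1}}(z'-j)$ are exactly $p(z-i)$ for $1\leq i\leq n_k$.
Let $U_k'$ be the product of the other factors. Then, using (\ref{shift}),
\[
\frac{b_{k+1}(z')}{b_k(z)}=\pm\frac{U_k'}{U_k}\in\Z_p^\times,\qquad\log_pU_k'=L(z')-L(z'-n_{k+1}).
\]
Hence (\ref{lim}) gives $\op\beta=1$ and $\log_p\beta=L(z'+\hf)-L(z')$, as required.

We still have to check the condition in (\ref{lim}) for $e=0$. We have
\[
\op b_k(z)=\sum_{i\geq1}\delta_i,\qquad
\delta_i:=\#\{1\leq j\leq n_k\mid z-j\in p^i\Z_p\}-\lfloor n_k/p^i\rfloor\in\{0,1\}.
\]
If $\delta_i=1$, then the least positive residue of $z$ modulo $p^i$ is at most the remainder of $n_k$ modulo $p^i$.
That remainder is $n_{\min(i,k)}<p^i/2$.
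Choose $\ell\geq1$ with $m\mid p^\ell-1$.
If $\ell\mid i$, the residue of $z$ is $z+(1-z)p^i>p^i/2$, so $\delta_i=0$.
If $i\geq k+\ell$, the non-zero integers $m(z-j)$ have absolute value less than $p^i$, so again $\delta_i=0$.
Thus $\op b_k(z)\leq k+\ell-k/\ell$, and the condition holds.
\end{proof}

\section{The reciprocity law when $F=\Q$}

\begin{thm}[{\cite[Theorem 3]{Ka3}}]\label{main}
{\rm Conjecture \ref{cnj}} holds true for every odd prime $p$ and every $m\geq2$.
\end{thm}

\begin{proof}
It suffices to treat $\deg\tau=1$.
Indeed, in (ii), an element of positive degree is a product of elements of degree one, and negative degrees follow by inversion.
For $\deg\tau=0$, take $\tau_1$ of degree one and apply the injective map $\Phi_{\tau_1}$ to both sides.

Let $\deg\tau=1$. For $z\in\Q\cap(0,1)$ put
\[
\kappa(z):=\begin{cases}p^{\frac12-z}&(e(z)=0),\\ p^{e(z)(\frac12-z)}\Gamma_p(z)&(e(z)>0),\end{cases}
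\qquad
\epsilon(z):=\frac{\Phi_\tau(G(z))}{\kappa(z)\,\widetilde G(z')}\in\mathcal B .
\]
We first show that the conjecture for $c_z$ is equivalent to $\epsilon(z)=1$.
Note that $c_\tau c_z=c_{z'}$, and that $\Phi_\tau$ fixes $\Q_p^\times\otimes\Q$, which contains the values of $\Gamma_p$.
If $p\mid m$, the equivalence follows from $\Gamma(c_z)\equiv\widetilde G(z)\equiv G(z)/\kappa(z)$.
If $p\nmid m$, the classes above $[p]c_z=c_{z'}$ are the $c_w$ with $w\in T(z')$.
By (\ref{T}) and (\ref{X}),
\[
\prod_{\tilde c}\exp_p(X_p(\tilde c))\equiv m^{z'-z}\Gamma_p(z').
\]
So by (\ref{Gc}) the two sides of (i) are $m^{z-\frac12}\Phi_\tau(G(z))$ and $m^{z-\frac12}\kappa(z)\widetilde G(z')$, as desired.

We now verify the three assumptions of Proposition \ref{uniq}.
First, $\epsilon(\hf)=1$ because $G(\hf)\equiv2^{-\frac12}$ and $\Gamma_p(\hf)=1$.

Next, $z\mapsto z'$ induces an automorphism of $\Q/\Z$, so it sends $\{\frac x2,\frac{x+1}2\}$ to $\{\frac{x'}2,\frac{x'+1}2\}$.
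Since $p$ is odd, $e$ takes the same value on these numbers as on $x$.
By (\ref{dup}) and (\ref{Gfe}),
\[
\bigl(\partial\kappa(x),\,\partial\widetilde G(x')\bigr)\equiv
\begin{cases}(1,\ 2^{\frac12-x})&(e(x)=0),\\(2^{\frac12-x},\ 1)&(e(x)>0).\end{cases}
\]
As $\Phi_\tau(\partial G(x))\equiv2^{\frac12-x}$, we obtain $\partial\epsilon=1$.

Finally let $z<\hf$.
By (\ref{equiv}) we have $\Phi_\tau(\int_{\gamma,p}\omega_z)=\beta\int_{\gamma,p}\omega_{z'}$.
Substituting (\ref{pper}) and then Proposition \ref{beta}, we get
\[
\Phi_\tau\Bigl(\frac{G(z)}{G(z+\frac12)}\Bigr)\equiv p^{-\frac12}\beta\,\frac{G(z')}{G(z'+\frac12)}
\equiv\frac{\kappa(z)\,\widetilde G(z')}{\kappa(z+\frac12)\,\widetilde G(z'+\frac12)} .
\]
If $z'<\hf$, then $z'+\hf=(z+\hf)'$, and this is the equation $\epsilon(z)=\epsilon(z+\hf)$.
If $z'>\hf$, then $(z+\hf)'=w:=z'-\hf$, and we need $\widetilde G(w+1)\equiv\widetilde G(w)$.
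This follows from (\ref{shift}) and (\ref{Gfe}) once we know that $w\notin p\Z_p$, which is clear when $e(z)>0$.
When $e(z)=0$, write $z'=pz-a$.
Then $a+\hf<pz<\frac p2$, so $0<2a+1<p$, and $2w=2pz-(2a+1)$ is a unit.

Hence $\epsilon=1$ by Proposition \ref{uniq}.
\end{proof}

\section{Relation to Stark units}

Let $F\subset\mathbb R$ be a totally real field and $\mathfrak f\neq(1)$ an integral ideal.
Let $H_{\mathfrak f}$ be the narrow ray class field, and identify the ray class group $C_{\mathfrak f}$ with $\mathrm{Gal}(H_{\mathfrak f}/F)$.
When the prime $\mathfrak p$ induced by $\oq\hookrightarrow\oqp$ divides $\mathfrak f$, the value $\Gamma(c)$ is defined by the formula for $p\mid m$ in \S1.
Here $X,X_p$ are the invariants of \cite{Ka2}, and
\[
\mathrm P_*(c)=(2\pi i)_*^{\zeta(0,c)}\prod_{c'\in C_{\mathfrak f}}p_{K,*}(\mathrm{id},c'|_K)^{\zeta(0,cc')/[H_{\mathfrak f}:K]},
\]
with $K$ the maximal CM-subfield of $H_{\mathfrak f}$ (and $\mathrm P_*(c)=1$ if there is none).
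Consider the following hypotheses, for all moduli and all $p$-adic embeddings.
They are Conjectures 3 and 4-(ii) of \cite{Ka3}.
\begin{itemize}
\item[(a)] $\exp(X(c))/\mathrm P(c)$ is algebraic.
\item[(b)] $\Phi_\tau(\Gamma(c))\equiv\Gamma(c_\tau c)$ whenever $\mathfrak p$ divides the modulus and $\tau$ lies in the Weil group of $F_{\mathfrak p}$.
\end{itemize}

Let $H\subset\mathbb R$ be an intermediate field of $H_{\mathfrak f}/F$, and let $S$ consist of the infinite places and the primes dividing $\mathfrak f$.
Then $\zeta_S(0,\sigma)=0$ for $\sigma\in\mathrm{Gal}(H/F)$, and we put $u_{\mathfrak f}(\sigma):=\exp(\zeta_S'(0,\sigma))$.
Like \cite{Ka3}, we use the earlier result \cite[Theorem 4, Corollary 1-(ii)]{Ka2}:
for $\mathfrak p\mid\mathfrak f$, the product $\prod_{c|_H=\sigma}\exp_p(X_p(c))$ is algebraic, and
\begin{equation}\label{ratio}
\prod_{c|_H=\sigma}\frac{\exp(X(c))}{\exp_p(X_p(c))}\equiv u_{\mathfrak f}(\sigma).
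\end{equation}

\begin{thm}\label{stark}
Assume {\rm(a)} and {\rm(b)}.
Then $u_{\mathfrak f}(\sigma)$ is algebraic, and $\tau(u_{\mathfrak f}(\sigma))\equiv u_{\mathfrak f}(\tau|_H\,\sigma)$ for all $\tau\in\mathrm{Gal}(\oq/F)$.
\end{thm}

\begin{proof}
Every exponent in $\prod_{c|_H=\sigma}\mathrm P_*(c)$ is a multiple of a value $\zeta_S(0,\cdot)=0$.
So (a) and (\ref{ratio}) show that $u_{\mathfrak f}(\sigma)$ is algebraic and that $u_{\mathfrak f}(\sigma)\equiv\prod_{c|_H=\sigma}\Gamma(c)$.
By (b), the assertion holds whenever $\tau$ lies in a Weil group at a prime dividing the modulus.

For a character $\chi$ of $\mathrm{Gal}(H/F)$, put $u_{\mathfrak f,\chi}:=\sum_\sigma u_{\mathfrak f}(\sigma)\otimes\chi(\sigma)^{-1}\in\oq^\times\otimes_\Z\C$.
We must show that
\begin{equation}\label{eigen}
\tau(u_{\mathfrak f,\chi})=\chi(\tau)\,u_{\mathfrak f,\chi} .
\end{equation}
For $\chi=1$, note that $\prod_\sigma u_{\mathfrak f}(\sigma)=\exp(\zeta_{F,S}'(0))$.
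This equals $1$ if $|S|\geq3$, and $q^{-1/2}$ in the remaining case $F=\Q$, $S=\{\infty,q\}$. So (\ref{eigen}) holds.

For $\chi\neq1$, the elements with $\chi(\tau)\neq1$ generate $\mathrm{Gal}(\oq/F)$, so it suffices to treat these.
Both sides of (\ref{eigen}) depend only on the restriction of $\tau$ to a fixed number field.
By Chebotarev's theorem we may assume that $\tau$ is a Frobenius element at a prime $\mathfrak p\nmid2\mathfrak f$.
Removing the Euler factor at $\mathfrak p$ gives
\[
u_{\mathfrak{fp},\chi}=(1-\chi(\tau)^{-1})\,u_{\mathfrak f,\chi} .
\]
By the first paragraph, (\ref{eigen}) holds for the modulus $\mathfrak{fp}$.
Dividing by $1-\chi(\tau)^{-1}$, we obtain it for $\mathfrak f$.
\end{proof}

\begin{thebibliography}{BLR}

\bibitem[BM]{BM} P.~Berthelot, W.~Messing, Th\'eorie de Dieudonn\'e cristalline III, in \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990.

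\bibitem[BO]{BO} P.~Berthelot, A.~Ogus, $F$-isocrystals and de Rham cohomology I, \emph{Invent. Math.} 72 (1983).

\bibitem[Bl]{Bl} D.~Blasius, A $p$-adic property of Hodge classes on abelian varieties, in \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2, 1994.

\bibitem[BLR]{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem[Co1]{Co1} R.~Coleman, The Gross-Koblitz formula, \emph{Adv. Stud. Pure Math.} 12 (1987).

\bibitem[Co2]{Co2} R.~Coleman, On the Frobenius matrices of Fermat curves, in \emph{$p$-adic Analysis}, Lecture Notes in Math. 1454, 1990, 173--193.

\bibitem[CM]{CM} R.~Coleman, W.~McCallum, Stable reduction of Fermat curves and Jacobi sum Hecke characters, \emph{J. Reine Angew. Math.} 385 (1988).

\bibitem[De]{De} P.~Deligne, Hodge cycles on abelian varieties, in Lecture Notes in Math. 900, 1982.

\bibitem[Di]{Di} J.~Diamond, The $p$-adic log gamma function and $p$-adic Euler constants, \emph{Trans. Amer. Math. Soc.} 233 (1977).

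\bibitem[Fa]{Fa} G.~Faltings, Crystalline cohomology and $p$-adic Galois-representations, in \emph{Algebraic Analysis, Geometry, and Number Theory}, Johns Hopkins Univ. Press, 1989.

\bibitem[Ka1]{Ka1} T.~Kashio, Fermat curves and the reciprocity law on cyclotomic units, arXiv:1502.04397.

\bibitem[Ka2]{Ka2} T.~Kashio, On the ratios of Barnes' multiple gamma functions to the $p$-adic analogues, \emph{J. Number Theory} 199 (2019); cited as arXiv:1703.10411.

\bibitem[Ka3]{Ka3} T.~Kashio, On a common refinement of Stark units and Gross-Stark units, arXiv:1706.03198.

\bibitem[Ka4]{Ka4} T.~Kashio, Note on Coleman's formula for the absolute Frobenius on Fermat curves, \emph{Ann. Inst. Fourier} 74 (2024), 1229--1250.

\bibitem[Kat]{Kat} N.~Katz, Crystalline cohomology, Dieudonn\'e modules, and Jacobi sums, in \emph{Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979)}, Springer, 1981.

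\bibitem[ST]{ST} J.-P.~Serre, J.~Tate, Good reduction of abelian varieties, \emph{Ann. of Math.} 88 (1968).

\bibitem[Ts]{Ts} T.~Tsuji, $p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case, \emph{Invent. Math.} 137 (1999).

\end{thebibliography}

\end{document}
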